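# SIR epidemics with rewiring on the configuration model: the large-population limit and the order of the phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the SIR epidemic in which susceptible individuals drop or rewire their edges to infectious neighbours, on a random graph with given degrees of finite variance. We prove that a major outbreak started by one infective follows an explicit five-dimensional differential equation. We give a necessary and sufficient condition, valid for all such degree distributions and all rates, for the final size to jump at the epidemic threshold. We prove a law of large numbers for the final size under a nondegeneracy condition, and verify this condition at all supercritical rates for a class that includes Erdős–Rényi and random regular graphs. This proves a conjecture of Ball and Britton. We also show that a continuous transition at the threshold can be followed by a discontinuous one.

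## 1. Introduction

### The model

Take the configuration model on $n$ vertices with degrees $d_1,\dots,d_n$. Assume that the empirical degree distribution converges to a probability distribution $(p_d)$, and that $n^{-1}\sum_a d_a^2\to\sum_d d^2p_d<\infty$. Put
$$G(\theta)=\sum_dp_d\theta^d,\qquad \mu_j=G^{(j)}(1-),\qquad \mu=\mu_1 .$$
Assume $\mu_2>\mu$, so that there is a giant component. This forces $\mu_3\in(0,\infty]$.

Initially one uniformly chosen vertex is infectious (I) and the others are susceptible (S). Infectives recover at rate $\gamma\ge0$. Each S–I edge transmits at rate $\lambda$ and breaks at rate $\omega>0$. With probability $\alpha\in[0,1]$ a broken edge is *rewired*: its susceptible endpoint keeps it, and its other end moves to a uniformly chosen vertex. Otherwise it is dropped. This is the SIR-$\omega$ model of [3]. For $\alpha=1$ it is called evoSIR, or evoSI if also $\gamma=0$.

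Our results hold equally if the initial graph is conditioned to be simple, and if the rewiring target is chosen among the $n-2$ vertices not on the edge. By conditioning on the degrees, they hold for i.i.d. degrees and for the Erdős–Rényi graph.

Let $T_n$ be the number of vertices ever infected. A *major outbreak* is the event $\mathcal M_n=\{T_n\ge\log n\}$. The reproduction number and the threshold are [3]
$$R_0=\frac{\lambda}{\lambda+\gamma+\omega}\,\frac{\mu_2}{\mu},\qquad \lambda_c=\frac{(\gamma+\omega)\mu}{\mu_2-\mu}.$$

### Previous results

Ball, Britton, Leung and Sirl [1] analysed pure dropping ($\alpha=0$) with bounded degrees. They left the rigorous analysis of rewiring beyond the initial phase as an open problem. Simulations in [11] then suggested that rewiring can make the final size jump at $\lambda_c$. The best results since are as follows.

* **Erdős–Rényi graphs.** Ball and Britton [2] found the limiting differential equations, the final size for $\gamma=0$, and a sufficient condition for a jump. They conjectured a law of large numbers for the final size when $\gamma>0$. Chen, Hou and Yao [4] proved that the condition is also necessary, and proved the law of large numbers for parameters with no jump. They note that the construction behind both papers is specific to Erdős–Rényi graphs, and describe its extension to the configuration model as a difficult problem.
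* **Configuration model without recovery.** For $\gamma=0$, $\alpha=1$ and a finite fifth moment, Durrett and Yao [6] proved that there is a jump if $3(\mu_2-\mu)-\mu_3/\mu$ is positive, and none if it is negative. Chen, Hou, Ma and Yao [5] studied the outbreak probability at $\lambda_c$. Both papers bound evoSI between two other processes, and do not identify its limit.

An early version of [6] also considered recovery, through a construction which Ball and Britton [2, §4] argued is not equivalent to the model. The published version treats only $\gamma=0$.

### What is new

We identify the limit of the model itself for general degrees, with or without recovery. We determine the order of the transition in every case, including the boundary case omitted in [6].

The usual exploration of the configuration model [1, 6, 10] knows which vertex owns each half-edge and hides the pairing. We reveal the pairing and hide the owners of the susceptible half-edges. Rewiring preserves the resulting conditional law exactly, once we distinguish two types of half-edge. This develops the observation in [2] that, on Erdős–Rényi graphs, the endpoints of rewired S–S edges need not be recorded.

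Our error bounds are uniform over the whole time axis. We therefore avoid the singular time change that obstructs the final-size arguments in [1, 2, 4].

## 2. Results

Measure time in units of $1/\lambda$, and put
$$r=\frac{\alpha\omega}{\lambda},\qquad g=\frac\gamma\lambda,\qquad k=\frac{\lambda+\gamma+\omega}{\lambda},\qquad \chi=\mathbf 1_{\{\gamma=0\}} .$$
Note that $k-r\ge1$. Coordinates in $\mathbb R^2$ are indexed by $0,1$, and $|\cdot|$ is the $\ell^1$ norm. For $q=(x,z)\in[0,1]\times[0,\infty)$ define
$$s(q)=e^{-z}G(1-x),\qquad m=-\nabla s,\qquad H=\nabla^2s=e^{-z}\begin{pmatrix}G''&G'\\G'&G\end{pmatrix},$$
$$B=\begin{pmatrix}1/\mu&rx\\ rx&2rz\end{pmatrix},\qquad M=BH .$$
When no argument is shown, $G$ and its derivatives are evaluated at $1-x$. The limit equations, for $q$, $y=(u,v)$ and $i$, are
$$q'=y,\qquad y'=\big(M(q)-k+ri\big)y,\qquad i'=m(q)\cdot y-gi. \tag{1}$$
Here $1-x$ plays the role of the edge variable of Volz [12], and $z$ is the accumulated infection pressure through acquired edges.

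Call a solution on $\mathbb R$ *outgoing* if $y\ge0$, $y\not\equiv0$, and $(q,y,i)\to0$ as $t\to-\infty$. For $\lambda>\lambda_c$ we show that there is exactly one up to time shift, and that $q$ increases to a finite limit $q_\infty=(x_\infty,z_\infty)$. Define
$$\tau=\tau(\lambda)=1-s(q_\infty),\qquad \Lambda(q)=\operatorname{spr}M(q)-k+\chi r\,(1-s(q)),$$
where spr is the spectral radius. Call $\lambda$ *nondegenerate* if $\tau=1$ or $\Lambda(q_\infty)<0$. The last inequality says that the epidemic leaves a strictly subcritical network behind.

**Theorem 1 (limit).** Let $\lambda>\lambda_c$. Then $\mathbb P(\mathcal M_n)$ has a positive limit. There are random times $t_n$ such that, conditionally on $\mathcal M_n$, for every $t_0<\infty$,
$$\sup_{t\le t_0}\Big(\Big|\frac{S(t_n+t)}n-s(q(t))\Big|+\Big|\frac{I(t_n+t)}n-i(t)\Big|\Big)\to0\quad\text{in probability}.$$
Here $S$ and $I$ count susceptibles and infectives, with $S=n$ and $I=0$ at negative times. In particular $T_n/n\ge\tau-o_{\mathbb P}(1)$ on $\mathcal M_n$.

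If $\lambda$ is nondegenerate, one may take $t_0=\infty$, and $T_n/n\to\tau$ in probability conditionally on $\mathcal M_n$.

To state the criterion for a jump, define for $b\ge0$
$$E_b(x)=e^{-bx^2/2}G(1-x),\qquad \Psi_b(x)=e^{-bx^2/2}\big(G''+2bxG'+b^2x^2G\big)-\mu_2+\chi b\,(1-E_b(x)).$$
(The function $E_b$ also appears in the upper-bound process of [6].) Put
$$b_c=\frac{\alpha\omega}{\gamma+\omega}(\mu_2-\mu),\qquad \Psi=\Psi_{b_c},\qquad \Delta=(2+\chi)\,b_c-\frac{\mu_3}{\mu}\in[-\infty,\infty).$$
Then $\Psi(0)=0$ and $\Psi'(0+)=\mu\Delta$.

**Theorem 2 (order of the transition).** The function $\Psi$ has a constant nonzero sign on some interval $(0,x_0]$.

1. If the sign is positive, the transition is discontinuous. There is $\tau_0>0$ such that $\mathbb P(T_n>\tau_0n\mid\mathcal M_n)\to1$ for every $\lambda\in(\lambda_c,2\lambda_c]$.
2. If the sign is negative, the transition is continuous. Every $\lambda>\lambda_c$ close enough to $\lambda_c$ is nondegenerate, and $\tau(\lambda)\to0$ as $\lambda\downarrow\lambda_c$. If $-\infty<\Delta<0$, then $\tau\sim2\mu_2(R_0-1)/|\Delta|$.

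Thus, with recovery, the final size jumps when
$$\frac{2\alpha\omega}{\gamma+\omega}(\mu_2-\mu)>\frac{\mu_3}{\mu},$$
and does not jump when the reverse strict inequality holds. In particular, an infinite third moment rules out a jump at $\lambda_c$. At equality, the next coefficient is
$$\Psi''(0+)=\mu_4-5b_c\mu_2+2b_c^2\qquad(\gamma>0). \tag{2}$$
For Poisson degrees we recover the condition of [2, 4]. For $\gamma=0$ and $\alpha=1$, $\Delta$ is the quantity of [6]. On random $d$-regular graphs with $\gamma>0$, there is a jump exactly when $\alpha\omega/(\gamma+\omega)>(d-1)/(2d)$.

**Theorem 3 (nondegeneracy).** A value $\lambda>\lambda_c$ is nondegenerate in each of the following cases.

* (a) $G,G',G''$ are log-concave on $(0,1]$. This includes Poisson, binomial and constant degrees.
* (b) The degrees are mixed Poisson and $(2+\chi)\alpha\omega\le\lambda+\gamma+\omega$.
* (c) $\alpha=0$.

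In particular, Conjecture 2.1(b) of Ball and Britton [2], on the size of a major outbreak on the Erdős–Rényi graph, holds for all parameters.

**Theorem 4 (a second transition).** Let $p_3=0.999$, $p_{20}=0.001$, $\gamma=1$ and $\omega=4$. Let $\alpha_*\approx0.792$ solve $\Delta=0$. There is $\tau_0>0$ such that, for every $\tau_1\in(0,\tau_0)$ and every $\alpha<\alpha_*$ close enough to $\alpha_*$:

* the transition at $\lambda_c$ is continuous, and $\tau(2\lambda_c)>\tau_0$;
* for all $\lambda\in(\lambda_c,2\lambda_c]$, we have $\tau(\lambda)\notin[\tau_1,\tau_0]$ and $\mathbb P(T_n/n\in[\tau_1,\tau_0])\to0$.

Hence $\tau$ is discontinuous at some $\lambda>\lambda_c$, and this value is degenerate.

So degenerate values exist. At such values Theorem 1 gives the trajectory and a lower bound for $T_n$. We do not determine the limit of $T_n/n$ there, nor the size of the degenerate set in general. Theorem 2 needs no nondegeneracy assumption.

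Without recovery, $q_\infty$ solves two explicit equations. A consequence, proved in Section 3, is that for evoSI on a random regular graph the final size jumps from $0$ to $1$ at $\lambda_c$.

## 3. The limit equations and their stability

For $0\le\eta<1$, an *$\eta$-solution* is a triple of functions $(q,y,i)$ on $\mathbb R$ with $y\ge0$, $0\le i\le1$ and $q(t)=\int_{-\infty}^ty$, such that
$$|y-\tilde y|\le\eta,\quad |i-\tilde\imath|\le\eta\qquad\text{as long as }x<1-\eta\text{ and }\eta z<1,$$
where
$$\tilde y(t)=\int_{-\infty}^t(M(q)-k+ri)\,y,\qquad \tilde\imath(t)=1-s(q(t))-g\int_{-\infty}^t i .$$

The matrix $M$ is bounded and nonnegative. So in this region
$$|y|\le C|q|+\eta,\qquad i\le 1-s(q)+\eta. \tag{3}$$
Choose a small $\delta>0$ such that $M_{10},M_{11}\le\frac12$ for $|q|\le\delta$. As $k-ri\ge1$, we get $0\le v\le (x-z)/2+\eta$, that is,
$$z\le x+2\eta\qquad\text{while }|q|\le\delta. \tag{4}$$
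If $\lambda>\lambda_c$, then $\Lambda(0)=\mu_2/\mu-k>0$. Shrinking $\delta$ so that $M_{00}-k\ge c:=\Lambda(0)/2$, we also get
$$u\ge cx-\eta\qquad\text{while }|q|\le\delta. \tag{5}$$

**Lemma 5.** Let $\lambda>\lambda_c$. There is a unique outgoing solution up to time shift; normalise it by $|q(0)|=\delta$. If $(q^n,y^n,i^n)$ are $\eta_n$-solutions with $\eta_n\to0$ and $|q^n(0)|=\delta$, then they converge to it uniformly on each $(-\infty,t_0]$.

*Proof.* **An integrated form.** Define
$$Y(q)=\begin{pmatrix}1-(k-r)x-m_0/\mu-rxs\\ r(1-s)-(k-r)z-rxm_0-2rzs\end{pmatrix}.$$
Then $Y(0)=0$, and differentiation gives $DY=M-k+r(1-s)$.

Consider a solution of (1) on a left half-line, with $y\ge0$, that tends to $0$ at $-\infty$. It has $i\ge0$ and $R:=1-s-i=g\int i\ge0$, and
$$y=Y(q)-rZ,\qquad Z(t)=\int_{-\infty}^tRy\ \ge0. \tag{6}$$
Hence $x'\le Y_0\le1-x$ and $0\le Y_1\le r-z$. Nonnegativity of $y$ persists because $M\ge0$. So the solution extends to $\mathbb R$, with $x<1$ and $z\le r$ at all times, and it is a $0$-solution.

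**Uniqueness.** For an outgoing solution, $q$ never vanishes, by (3) and Gronwall's inequality. By (4) and (5), $x>0$ and $(q,Z,R)=O(e^{ct})$ as $t\to-\infty$. Moreover
$$q'=Y(q)-rZ,\qquad Z'=R\,(Y(q)-rZ),\qquad R'=g(1-s(q)-R).$$
This vector field is $C^1$ near $0$, after extending $G$ past $1$ as a $C^2$ function. Its linearisation at $0$ has eigenvalues $\Lambda(0),-k,0,0,-g$. The eigenvector for $\Lambda(0)$ has nonzero $x$-coordinate.

We use the strong unstable manifold theorem [7, §5] in the following form. Suppose an equilibrium of a $C^1$ vector field has one simple eigenvalue greater than $c>0$, and all others have real part at most $0$. Then exactly two nonconstant orbits are within $O(e^{ct})$ of it as $t\to-\infty$, and they leave in the two opposite directions of the eigenvector. Only one of these has $x>0$, which proves uniqueness.

**Convergence.** Pass to a subsequence along which the exit times of $q^n$ from $\{x<1-\eta_n,\ \eta_nz<1\}$ converge to some $\sigma\le\infty$. By (3), $q^n$ grows at most exponentially, so $\sigma>0$. For the same reason $q^n,\tilde y^n,\tilde\imath^n$ are uniformly bounded and Lipschitz on bounded intervals before exit.

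By Arzelà–Ascoli, a further subsequence converges locally uniformly on $(-\infty,\sigma)$ to a solution of (1). The limit satisfies (3)–(5) with $\eta=0$ for $t\le0$, so it tends to $0$ at $-\infty$. It therefore extends to an outgoing solution. That solution has $x<1$ and $z\le r$ at finite times, so $\sigma=\infty$. Uniformity near $-\infty$ follows from (3) and the monotonicity of $q^n$.

**Existence.** Solve (1) from $q=0$, $y=(\eta,0)$, $i=0$, using Peano's theorem, and extend by zero to earlier times. This is an $\eta$-solution. It reaches $|q|=\delta$, because $u$ increases until then. The preceding compactness argument, with $\eta\to0$, produces an outgoing solution. ∎

The outgoing solution has $u>0$ throughout, by (5) and $u'\ge-ku$. As $t\to\infty$ we have $q\to q_\infty$. Also $y\to0$, since $y$ is integrable and Lipschitz, and hence $i\to\chi\tau$.

If $x_\infty=1$, then $Y_0(q_\infty)\ge0$ forces $k-r=1$ and $rs(q_\infty)=0$. This means $\gamma=0$, $\alpha=1$ and $\tau=1$. If $x_\infty<1$, then $\tau<1$.

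**Lemma 6.** In Lemma 5, suppose that $\tau<1$ and $\Lambda(q_\infty)<0$. Then $(q^n,i^n)\to(q,i)$ uniformly on $\mathbb R$.

*Proof.* Since $\operatorname{spr}M(q_\infty)<k-r\chi\tau$, the row vector
$$w=(2,2)\big(k-r\chi\tau-M(q_\infty)\big)^{-1}$$
is positive. There is $\varepsilon_0\in(0,1-x_\infty)$ such that
$$w\,(M(q)-k+ri)\le-(1,1)\qquad\text{whenever } |q-q_\infty|\le\varepsilon_0,\ \ i\le\chi\tau+\varepsilon_0 .$$

Given $\varepsilon>0$, Lemma 5 provides an arbitrarily large $t_0$ such that $(q^n,y^n,i^n)(t_0)$ is within $\varepsilon$ of $(q_\infty,0,\chi\tau)$ for large $n$. For $t\ge t_0$ put $D(t)=|q^n(t)-q^n(t_0)|$. The definition of an $\eta_n$-solution gives
$$i^n(t)\le i^n(t_0)+CD(t)+2\eta_n .$$
So there is a constant $\varepsilon_1>0$ such that, for small $\varepsilon$ and large $n$, as long as $D(t)\le\varepsilon_1$,
$$0\le w\,y^n(t)\le w\,y^n(t_0)-D(t)+C\eta_n .$$
Thus $D(t)\le C\varepsilon<\varepsilon_1$. By continuity of $D$, this bound holds for all $t\ge t_0$.

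If $\gamma>0$, it follows that $0\le i^n\le C\varepsilon$ after $t_0$. If $\gamma=0$, then $i^n=1-s(q^n)+O(\eta_n)$. ∎

As $\lambda'\to\lambda$, the outgoing solutions for $\lambda'$ are $\eta$-solutions for $\lambda$ with $\eta\to0$, and they reach $|q|=\delta$. So **$\tau$ is continuous at every nondegenerate $\lambda$**. This follows from Lemma 6 if $\tau<1$, and from Lemma 5 and monotonicity if $\tau=1$.

### The final size without recovery

If $\gamma=0$, then (6) reads $q'=Y(q)$. In this case **$q_\infty$ is the coordinatewise smallest zero of $Y$ in $(0,1]\times[0,\infty)$.**

Indeed, $q_\infty$ is such a zero; let $\hat q$ be any other. If $r>0$, then $Y_1(x,0)=r(1-G-xG')>0$ for $x>0$, so $\hat z>0$. If $r=0$, then $z\equiv0$. In both cases $q(t)\le\hat q$ for very negative $t$. The off-diagonal entries of $DY$ are nonnegative, so the comparison principle for cooperative systems preserves this inequality.

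For evoSI on a $d$-regular graph, $\lambda>\lambda_c$ means $r<d-2$. Then for $0<x<1$,
$$Y_0\ge(1-x)\big[1-(1-x)^{d-2}(1+(d-2)x)\big]>0 .$$
Hence $x_\infty=1$ and $\tau=1$ for every $\lambda>\lambda_c$.

## 4. Hiding the susceptible endpoints

In this section the graph is the configuration multigraph, and rewiring targets are uniform on all $n$ vertices.

Give vertex $a$ a set of $d_a$ *slots*. Take $\frac12\sum d_a$ labelled edges, each with two *ends*, and place the ends in the slots by a uniform bijection. This produces the configuration model.

An end has *type 0* until it is first moved by rewiring, and *type 1* afterwards. A dropped edge is marked dead, but its ends stay in place. An end is *hidden* if its vertex is susceptible. A live S–I edge is *active*.

Let $\mathcal F_t$ record, up to time $t$:

* the states of all vertices;
* the positions of all non-hidden ends;
* the time and kind of each event, and the label of the edge or vertex that triggered it.

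The types of the ends and the set of active edges are $\mathcal F_t$-measurable.

**Lemma 7.** Given $\mathcal F_t$, the hidden type-0 ends occupy the slots of the susceptible vertices according to a uniform bijection. Independently, the hidden type-1 ends lie at independent uniform susceptible vertices.

*Proof.* This holds at time $0$, and we use induction over events. Every event has an $\mathcal F_t$-measurable rate. So the time, kind and label of the next event carry no information about the hidden positions.

A recovery or a drop reveals nothing further. A rewiring moves a non-hidden end to an independent uniform vertex. If that end becomes hidden, it has type 1 and is uniform on the susceptible vertices.

A transmission reveals one susceptible vertex, together with exactly which ends it holds. Conditioned on this, the rest of the bijection is uniform. The remaining type-1 ends are independent and uniform on the remaining susceptible vertices. ∎

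Let $S_d$ be the number of susceptibles of original degree $d$, and put
$$A=\sum_d dS_d,\qquad A_2=\sum_d d(d-1)S_d.$$
Let $X_j$ count the active edges whose hidden end has type $j$, and let $X=X_0+X_1$. Let $W_{jl}$ count the ordered pairs of hidden ends, of types $j$ and $l$, that form a live edge. With $0/0=0$, define
$$1-x^n(t)=\exp\Big(-\int_0^t\frac{X_0}{A}\Big),\qquad z^n(t)=\int_0^t\frac{X_1}{S}.$$
Put $q^n=(x^n,z^n)$, $y^n=(q^n)'$ and $i^n=I/n$. All three are zero for $t<0$.

**Proposition 8.** We have $\sup_{t\ge0}|S/n-s(q^n)|\to0$ in probability. For every $\eta\in(0,1)$, the probability that $(q^n,y^n,i^n)$ is an $\eta$-solution tends to $1$.

*Proof.* **Step 1: martingale bounds.** There are fewer than $n$ transmissions, so
$$\mathbb E\int_0^\infty X\,dt\le n. \tag{7}$$
An event that is a transmission or a rewiring is a transmission with probability $1/(1+r)$, whatever the past. So the number $N$ of rewirings is dominated by a sum of $n$ independent geometric variables of mean $r$. In particular $\mathbb EN^2=O(n^2)$.

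Let $N_a$ count the rewirings with target $a$. The $j$th rewiring increases $\sum_aN_a^2$ by $1+2(j-1)/n$ in conditional mean. Therefore $\mathbb E\sum_aN_a^2=O(n)$.

The infection or recovery of $a$ changes each $X_j$ and $W_{jl}$ by at most $2(d_a+N_a)$. A drop or a rewiring changes them by at most $2$. Hence the martingale parts of $X_j$, $W_{jl}$, $S_d$ and $n-S-I$ have expected total quadratic variation $O(n)$. By Doob's inequality, they are $O_{\mathbb P}(\sqrt n)$ uniformly on $[0,\infty)$. The same holds for the integrals of bounded predictable processes against them.

**Step 2: vertices.** By Lemma 7, a susceptible of original degree $d$ is infected at rate $dX_0/A+X_1/S$. This is the derivative of $\Gamma_d=z^n-d\log(1-x^n)$. If $K_d$ is the martingale part of $S_d$, then
$$S_d(t)-S_d(0)e^{-\Gamma_d(t)}=\int_0^te^{\Gamma_d(t')-\Gamma_d(t)}\,dK_d(t').$$
Integration by parts bounds the right side by $2\sup|K_d|$ in absolute value.

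The squared degrees are uniformly integrable, so we may sum over $d$ with weights $1$, $d$ and $d(d-1)$. Uniformly in $t$,
$$\frac Sn=s+o(1),\qquad \frac An=(1-x^n)\,m_0+o(1),\qquad \frac{A_2}n=(1-x^n)^2H_{00}+o(1). \tag{8}$$
Here and below, $s,m,H,B,M$ are evaluated at $q^n(t)$, and $o(\cdot)$ is meant in probability. Since $n-S-I$ has compensator $g\int I$, we also obtain $i^n=1-s-g\int i^n+o(1)$.

**Step 3: edges.** Now restrict to times with $x^n<1-\eta$ and $z^n<1/\eta$. Then $m_0$ and $m_1=s$ are bounded below, and (8) gives
$$X_j/n=m_j\,y^n_j\,(1+o(1)). \tag{9}$$

By Lemma 7, two given hidden ends lie at the same vertex with probability $A_2/(A(A-1))$ if both have type 0, and $1/S$ otherwise. By (8), for types $j$ and $l$ this probability is
$$\frac1n\Big(\frac{H_{jl}}{m_jm_l}+o(1)\Big).$$
Three given hidden ends lie at one vertex with probability $O(\max_ad_a/n^2)=o(1/n)$.

Sum over the active edges. The vertex holding a given hidden end of type $j$ is infected through another end at rate $h_j+o(X/n)$, where
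$$h_j=\frac{(Hy^n)_j}{m_j}=-\frac{d}{dt}\log m_j .$$
If the given end belongs to an active edge, omitting that edge from the sum adds an error $O(1/n)$. The two ends of a given S–S edge become infectious simultaneously at rate $o(X/n)$.

An active edge transmits, breaks or loses its infective at total rate $k$. It is rewired to an infective, and so stays active, at rate $ri^n$. It is rewired to a susceptible at rate $rS/n$. Since $X$ and $W_{jl}$ are $O(n)$, the drifts are
$$\begin{aligned}
W_{jl}:&\quad -(h_j+h_l)W_{jl}+rs\,(X_j\mathbf 1_{l=1}+X_l\mathbf 1_{j=1})+o(X),\\
X_j:&\quad -(k-ri^n+h_j)X_j+\sum_lW_{jl}h_l+o(X).
\end{aligned}$$
By (7), the error terms integrate to $o(n)$ over all time.

**Step 4: closing the equations.** By the product rule and (9), the drift of $W_{jl}/(nm_jm_l)$ is
$$r\,(y_j^n\mathbf 1_{l=1}+y^n_l\mathbf 1_{j=1})+o(X/n)=\frac{d}{dt}B_{jl}+o(X/n).$$
Its initial value is $B_{jl}(0)+o(1)$. By Step 1, therefore, $W_{jl}/n=m_jm_lB_{jl}+o(1)$ uniformly.

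Consequently the drift of $X_j/(nm_j)$ is
$$-(k-ri^n)y_j^n+\sum_lB_{jl}m_lh_l+o(X/n)=\big((M-k+ri^n)y^n\big)_j+o(X/n).$$
Its initial value is $o(1)$. Step 1, (7) and (9) now give $y^n=\tilde y^n+o(1)$ uniformly. ∎

## 5. Proof of Theorem 1

**Other versions of the model.** An event whose probability tends to $0$ in the model of Section 4 also has this property in the other versions. For simple graphs, this follows from Janson's theorem [9]: the probability of simplicity stays bounded away from $0$ when $\sum d_a^2=O(\sum d_a)$.

For rewiring among the other $n-2$ vertices, the likelihood ratio of a path with $N$ rewirings is at most $(n/(n-2))^N$. This is bounded on $\{N\le Cn\}$, and $N/n$ is tight in both models by Step 1 above.

**Lemma 9.** Let $\lambda>\lambda_c$. There are $\pi,c_0>0$ such that, whenever $L_n\to\infty$ and $L_n=o(n)$,
$$\mathbb P(T_n\ge L_n)\to\pi,\qquad \mathbb P(L_n\le T_n<c_0n)\to0 .$$

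*Proof.* We compare with pure dropping, as in [6, 11]. Give each vertex its infectious period, and give each slot a transmission clock and a breaking clock. All of these start when the vertex is infected. Rewired edges use fresh clocks.

Call a slot *open* if its transmission clock rings before both its breaking clock and the recovery of its vertex. This has probability $1/k$. Let $\mathcal C$ be the set of vertices reachable in the initial graph from the first infective, always leaving through open slots. Every vertex of $\mathcal C$ is eventually infected.

The initial graph, simple or not, converges locally to the Galton–Watson tree with root degree law $(p_d)$ and size-biased degrees elsewhere [8, Ch. 4]. So for fixed $L$, $\mathbb P(|\mathcal C|>L)$ converges to the corresponding probability for a branching process with offspring mean $R_0>1$ after the root. Let $\pi>0$ be its survival probability.

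On $\{|\mathcal C|\le L\}$, with high probability $\mathcal C$ induces a tree, and its total degree is tight. Then the edges inside $\mathcal C$ transmit and those leaving $\mathcal C$ do not. With high probability none of the latter is rewired back into $\mathcal C$. Thus $\mathbb P(|\mathcal C|\le L,\ T_n\ne|\mathcal C|)\to0$.

Next explore $\mathcal C$ in the multigraph by pairing one open slot at a time, while fewer than $c_0n$ vertices have been found. For fixed $d$ and large $n$, the next step finds a new vertex of degree $d$ with probability at least $d(p_d-2c_0)/\mu$. Such a vertex brings $(d-1)/k$ new open slots on average. Any other outcome removes at most one open slot besides the one being paired.

Since $R_0>1$, we can truncate $d$ and choose $c_0$ so that the number of unpaired open slots dominates a random walk with bounded i.i.d. steps of positive mean. The step law does not depend on $n$. If $L<|\mathcal C|<c_0n$, this walk is nonpositive at some time at least $L$. The probability of that tends to $0$ as $L\to\infty$.

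This proves the second assertion, which transfers to the other versions. The first assertion holds for slowly growing $L_n$ by the local approximation, and then for all $L_n$ by the second. ∎

Take $\delta$ so small that $1-s(q)<c_0/2$ for $|q|\le\delta$. By Lemma 9 and Proposition 8, on $\mathcal M_n$ the process $|q^n|$ reaches $\delta$ with high probability. Let $t_n$ be the hitting time.

Proposition 8 and Lemma 5 give the convergence on $(-\infty,t_0]$. In the nondegenerate case with $\tau<1$, Lemma 6 extends it to $\mathbb R$. If $\tau=1$, the extension follows because $S$ is decreasing and $I=n-S$. ∎

## 6. Behaviour near the threshold

Put $b=\mu r$ and $\varepsilon=\mu_2-\mu k=\mu_2(1-1/R_0)$. Define
$$F(x)=\mu^{-1}e^{-bx^2/2}\big(G''+2bxG'+b^2x^2G\big),$$
$$U(x)=\int_0^x\big(F-k+\chi r(1-E_b)\big),\qquad U^*(x)=\max_{[0,x]}U .$$
We have $b=b_c-\varepsilon\alpha\omega/(\gamma+\omega)$ and $\partial_b\Psi_b(x)=O(x)$. Therefore
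$$\mu U'(x)=\varepsilon+\Psi_b(x)=\Psi(x)+\varepsilon\,(1+O(x)). \tag{10}$$

The matrix $B$ has rank one on the parabola $z=bx^2/2$. There $\operatorname{spr}M=F(x)$ and $\Lambda=U'(x)$. We show that the epidemic starts out close to this parabola. Let
$$P=bx^2/2-z,\qquad\text{so that}\qquad P'=bxu-v.$$
Direct multiplication gives
$$(My)_0=e^PF(x)\,u-M_{01}P',\qquad bx(My)_0-(My)_1=2rP\;m\cdot y. \tag{11}$$

**Proposition 10.** There are $x_0>0$ and $C$, with $Cx_0\le\frac12$, such that the following holds uniformly in $\alpha\in[0,1]$ and $\lambda\in[\lambda_c,2\lambda_c]$. For every $\eta$-solution with $\eta\le x_0$, as long as $x\le x_0$,
$$|u-U(x)|+|P|\le C\big(xU^*(x)+\eta\big). \tag{12}$$
Consequently, if $\bar x=\lim_{t\to\infty}x(t)\le x_0$, then
$$|U(\bar x)|\le C\big(\bar xU^*(\bar x)+\eta\big). \tag{13}$$

*Proof.* Implied constants do not depend on the small number $x_0$. By (4), $|q|\le2x+2\eta\le4x_0$ throughout. Write $u^*$ and $P^*$ for the running suprema of $u$ and $|P|$.

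Differentiate $bx\tilde y_0-\tilde y_1$, use the second identity in (11), and integrate. This gives
$$P'+kP=b\int u\,dx+2r\int P\,d(1-s)+r\int\tilde\imath\,dP+O(\eta).$$
Both $1-s$ and $\tilde\imath$ have total variation $O(x_0)$, because $g\int i\le1-s+\eta$. After integrating the last integral by parts, the right side is $O(xu^*+x_0P^*+\eta)$. Since $k\ge1$, the same bound holds for $P^*$. For small $x_0$ we conclude that
$$P^*=O(xu^*+\eta).$$

The first identity in (11) gives
$$u=\int\big(e^PF-k+ri\big)\,dx-\int M_{01}\,dP+O(\eta).$$
The function $M_{01}$ is $C^1$, so the last integral is $O(P^*)$ by parts. Also $e^PF=F+O(P^*)$. For the term in $i$ there are two cases.

* If $\gamma=0$, then $i=1-E_b(x)+O(P^*+\eta)$.
* If $\gamma>0$, then $\int i\,dx\le u^*\int i\,dt\le u^*(1-s+\eta)/g=O(xu^*+\eta)$.

In both cases $u=U(x)+O(xu^*+\eta)$. For small $x_0$ this implies $u^*\le2U^*(x)+O(\eta)$, and (12) follows.

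Finally, $\int u\,dt<\infty$ implies $\liminf_{t\to\infty}u=0$, which gives (13). ∎

**Lemma 11.** There is $j\ge1$ such that $\Psi^{(l)}(0+)=0$ for $l<j$, while $\Psi^{(j)}(0+)$ exists in $[-\infty,\infty]$ and is nonzero.

*Proof.* If $b_c=0$, then $\Psi'(0+)=-\mu_3\ne0$. So let $b=b_c>0$, write $E=E_b$, and suppose that no such $j$ exists.

The derivative $\Psi^{(l)}$ equals $(-1)^le^{-bx^2/2}G^{(l+2)}$ plus lower derivatives of $G$ with smooth coefficients. By induction on $l$, all the $\mu_l$ are finite and all derivatives of $\Psi$ vanish at $0$. Now
$$\Psi=E''+(1-\chi)bE+\chi b-\mu_2 .$$
So the Taylor series of $E$ at $0$ solves a linear equation with constant coefficients. It is the series of an entire function $\hat E$ with $\hat E(0)=1$. This function is a polynomial if $\chi=1$, and is periodic on $\mathbb R$ if $\chi=0$.

By Tonelli's theorem, for all $t>0$,
$$G(1+t)=\sum_l\mu_lt^l/l!=e^{bt^2/2}\hat E(-t)<\infty.$$
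Hence $G$ is entire and $G(\theta)=e^{b(1-\theta)^2/2}\hat E(1-\theta)$. Its coefficients are nonnegative, so $|G(-t)|\le G(t)$. This gives
$$|\hat E(1+t)|\le e^{-2bt}|\hat E(1-t)|\to0\qquad(t\to\infty),$$
which is impossible for a nonzero polynomial or periodic function. ∎

### Proof of Theorem 2

Lemma 11 shows that $\Psi$ has a constant nonzero sign on $(0,x_0]$, after shrinking $x_0$. By (10), we may also assume that
$$\Psi+\varepsilon/2\le\mu U'\le\Psi+2\varepsilon\qquad\text{on }[0,x_0]. \tag{14}$$
We apply Proposition 10 to the outgoing solution, with $\eta=0$.

**Positive sign.** Here $U=U^*>0$ on $(0,x_0]$. So (13) rules out $x_\infty\le x_0$. Hence $\tau>1-G(1-x_0)$ for all $\lambda\in(\lambda_c,2\lambda_c]$, and the lower bound in Theorem 1 proves part 1.

**Negative sign.** Now $U^*(x)\le2\varepsilon x/\mu$. Fix $x\in(0,x_0]$. If $x_\infty>x$, then (12) and $u\ge0$ give $U(x)\ge-C\varepsilon$. But $U(x)\to\mu^{-1}\int_0^x\Psi<0$ as $\varepsilon\downarrow0$. Hence $x_\infty\to0$, and $\tau\to0$ by (4).

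Write $x=x_\infty$ and $\overline\Psi=x^{-1}\int_0^x\Psi$. By (10), (12) and (13),
$$\overline\Psi=-\varepsilon\,(1+O(x)),\qquad P(\infty)=O(\varepsilon x^2). \tag{15}$$
The dominant eigenvalue of $M(0)$ is simple, so $\Lambda$ is Lipschitz in $z$ near $0$. Comparing $q_\infty$ with the point of the parabola that has the same $x$, we get
$$\mu\Lambda(q_\infty)=\Psi(x)+\varepsilon+O(\varepsilon x)=\Psi(x)-\overline\Psi+O(\varepsilon x).$$
Let $j$ be as in Lemma 11.

* If $j=1$, then $\Psi'\le-c'<0$ near $0$. So $\Psi(x)-\overline\Psi\le-c'x/2$.
* If $j\ge2$, then $\Psi$ is concave near $0$. So $\Psi(x)-\overline\Psi\le\overline\Psi=-\varepsilon(1+O(x))$.

In both cases $\Lambda(q_\infty)<0$ for small $\varepsilon$, which is nondegeneracy.

If $-\infty<\Delta<0$, then (15) gives $x_\infty\sim2\varepsilon/(\mu|\Delta|)$ and $z_\infty=O(x_\infty^2)$. Thus $\tau\sim\mu x_\infty\sim2\mu_2(R_0-1)/|\Delta|$. ∎

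### Proof of Theorem 4

Here $\mu=3.017$, $\mu_2=6.374$, $\mu_3=12.834$, $\mu_4=116.28$ and $b_c=2.6856\,\alpha$. At $\alpha=\alpha_*$ we have $b_c=\mu_3/(2\mu)<2.2$, so (2) gives $\Psi''(0)>0$.

Fix $x_0$ such that Proposition 10 and (14) hold, and such that $\Psi>0$ on $(0,x_0]$ when $\alpha=\alpha_*$. Put
$$\tau_0=\tfrac12\big(1-G(1-x_0)\big),\qquad x_1=\min\Big\{x_0,\ \frac{\tau_1}{2(\mu+1)}\Big\}.$$

For $\alpha<\alpha_*$ we have $\Delta<0$, so the transition at $\lambda_c$ is continuous. The function $\Psi$ depends continuously on $\alpha$ in the uniform norm. So for $\alpha$ close to $\alpha_*$,
$$\Psi>0\ \text{ on }[x_1/2,x_0],\qquad \int_{x}^{x_1}\Psi>0\ \text{ for all }x\in[0,x_1).$$
By (14), it follows that $U=U^*>0$ on $[x_1,x_0]$ for every $\lambda\in(\lambda_c,2\lambda_c]$. By (13), no $\eta$-solution with small $\eta$ has $\bar x\in[x_1,x_0]$.

If $\bar x<x_1$, then (4) shows that the final value of $1-s$ is at most $(\mu+1)x_1+2\eta\le\tau_1/2+2\eta$. If $\bar x>x_0$, that value is at least $2\tau_0$. Applying this to the outgoing solution and, through Proposition 8, to the epidemic proves both gap statements.

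At $\lambda=2\lambda_c$ we have $\varepsilon=(\mu_2-\mu)/2$. So (14) gives $U'>0$ on $[0,x_0]$ for $\alpha$ close to $\alpha_*$. Hence $x_\infty>x_0$ and $\tau(2\lambda_c)>\tau_0$.

Thus $\tau$ takes values on both sides of an interval that it omits, and it must have a discontinuity in $(\lambda_c,2\lambda_c]$. This point is degenerate, by the continuity statement after Lemma 6. ∎

## 7. Proof of Theorem 3

If $\alpha=0$, then $z\equiv0$ and $u'=\Lambda(q)u$, where $\Lambda=G''(1-x)/\mu-k$ is strictly decreasing in $x$. If $\Lambda(q_\infty)\ge0$, then $u$ would be increasing, contradicting $u\to0$. This proves (c).

From now on let $r>0$ and $\tau<1$. Near $q_\infty$ the matrix $M$ is smooth and strictly positive. Let $e=(e_0,e_1)>0$ be its Perron vector at $q_\infty$.

### Reduction to a derivative

The ratio $\xi=v/u$ satisfies
$$\xi'=M_{10}+(M_{11}-M_{00})\xi-M_{01}\xi^2 .$$
The coefficients converge. The limiting quadratic is positive on $[0,e_1/e_0)$ and negative beyond $e_1/e_0$. Hence $\xi\to e_1/e_0$.

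Let $L(q)$ be a smooth positive left Perron vector of $M(q)$. Since $i\ge\chi(1-s)$, for large $t$ we have
$$\big(\log (L(q)\cdot y)\big)'\ge\Lambda(q)-C|y| .$$
Now $y$ is integrable and tends to $0$. So $\Lambda(q(t))$ cannot be nonnegative for all large $t$. This shows that $\Lambda(q_\infty)\le0$.

It also excludes the case $\Lambda(q_\infty)=0$, $\partial_e\Lambda(q_\infty)<0$, in which $\Lambda(q(t))$ would eventually decrease to $0$. It therefore suffices to derive a contradiction from
$$\Lambda(q_\infty)=0,\qquad \partial_e\Lambda(q_\infty)\ge0. \tag{16}$$

Assume (16), and evaluate the following at $q_\infty$:
$$\kappa=k-\chi r(1-s)=\operatorname{spr}M,\qquad \ell=He,\qquad \zeta=-\frac{\partial_e^3s}{\partial_e^2s}.$$
Then $B\ell=\kappa e$. Since $B$ and $H$ are symmetric, $\ell$ is a left Perron vector of $M$. Also $\ell_1=m\cdot e$ and $\ell\cdot e=\partial_e^2s$.

The derivative of a simple eigenvalue is
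$$\partial_e\operatorname{spr}M=\frac{\ell^{\mathsf T}(\partial_eB)\ell+\kappa\,e^{\mathsf T}(\partial_eH)e}{\ell\cdot e}=2r\ell_1-\kappa\zeta .$$
So (16) implies
$$(2+\chi)\,r\ell_1\ge\kappa\zeta. \tag{17}$$

### Case (b)

For mixed Poisson degrees, $s(q_\infty+te)=s\,\mathbb E\exp(-tV)$ for some positive random variable $V$. Hence
$$\zeta=\frac{\mathbb EV^3}{\mathbb EV^2}\ge\mathbb EV=\frac{\ell_1}{s},$$
and (17) gives $\kappa\le(2+\chi)rs$. But the hypothesis $k\ge(2+\chi)r$ gives $\kappa\ge2r+\chi rs>(2+\chi)rs$. This is a contradiction.

### Case (a)

**The position of $q_\infty$.** We first show that
$$z_\infty/x_\infty\le e_1/e_0. \tag{18}$$
Along the outgoing solution, (11) gives
$$P''=bu^2+2rP\,m\cdot y-(k-ri)P'.$$
Solve this for $P'$, use $k-ri\ge1$, and integrate. The negative part of $P$ then satisfies
$$P^-(t)\le2r\int_{-\infty}^tP^-\,m\cdot y .$$
Since $\int m\cdot y\le1$, Gronwall's inequality gives $P\ge0$, that is, $z\le\mu rx^2/2$.

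It follows that $J=xv-zu$ satisfies
$$J'+(k-ri)J=(rx^2-z/\mu)(Hy)_0+rxz\,(Hy)_1\ge0 .$$
As $J(-\infty)=0$, we get $J\ge0$. So $z/x\le\xi$, and (18) follows on letting $t\to\infty$.

**Consequences of log-concavity.** Now evaluate everything at $q=q_\infty$. Put
$$\beta=G'''/G''>0,\qquad \nu=\beta e_0+e_1,\qquad Q=\beta x+z>0 .$$
Log-concavity of $G'$ and $G$ gives $\beta\le G''/G'\le G'/G$. Therefore
$$-\partial_e^3s=e_1\partial_e^2s+e_0\,e^{-z}\big(G'''e_0^2+2G''e_0e_1+G'e_1^2\big)\ge\nu\,\partial^2_es .$$
So $\zeta\ge\nu$, and (17) gives
$$r\ell_1\ge\frac{\kappa\nu}{2+\chi}. \tag{19}$$

Both $w=\ell$ and $w=m$ satisfy $w_0\ge\beta w_1$. For these vectors, (18) gives
$$(w\cdot q)\,\nu-(w\cdot e)\,Q=(w_0-\beta w_1)(xe_1-ze_0)\ge0. \tag{20}$$

Log-concavity of $G$ also gives $\ell_0^2-H_{00}\,\ell\cdot e=-e_1^2\det H\ge0$. Log-concavity of $G''$ gives $\mu_2\le G''\exp(\beta x)$, that is, $H_{00}\ge\mu_2\exp(-Q)$. Since $\mu_2/\mu>k$, these combine to give
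$$\frac{\ell_0^2}{\mu\,\ell\cdot e}\ge k\exp(-Q). \tag{21}$$

Finally, $t\mapsto s(tq)$ is convex, so $1-s\ge m\cdot q$. By (20), $m\cdot q\ge\ell_1Q/\nu$. With (19) this yields
$$k=\kappa+\chi r(1-s)\ge\kappa\,(1+\chi Q/3). \tag{22}$$

**The contradiction.** Expand $\kappa\,\ell\cdot e=\ell^{\mathsf T}B\ell$ and use (19)–(22):
$$\kappa=\frac{\ell_0^2}{\mu\,\ell\cdot e}+2r\ell_1\frac{\ell\cdot q}{\ell\cdot e}\ \ge\ \kappa\Big[\Big(1+\frac{\chi Q}3\Big)\exp(-Q)+\frac{2Q}{2+\chi}\Big].$$
For $\chi\in\{0,1\}$, the bracket is a strictly convex function of $Q\ge0$, with value $1$ and slope $0$ at $Q=0$. It therefore exceeds $1$ for $Q>0$. This contradiction proves (a).

### The Ball–Britton conjecture

In our time units, the equations of [2] for the Erdős–Rényi graph of mean degree $\mu$ are
$$s'=-i_E,\qquad i'=i_E-gi,$$
$$i_E'=i_E\Big(\mu s-k+ri+\frac{2w-i_E}{s}\Big),\qquad w'=i_E\Big(rs-\frac{2w}s\Big).$$
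Let $s^\epsilon$ come from the solution started at $(s,i,i_E,w)=(1-\epsilon,\epsilon,c_1\epsilon,0)$, where $c_1>0$ is a constant specified in [2]. Conjecture 2.1(b) there states that, conditionally on $\mathcal M_n$,
$$T_n/n\to1-\lim_{\epsilon\downarrow0}s^\epsilon(\infty)\quad\text{in probability}.$$
By Theorem 1 and case (a), $T_n/n\to\tau$. It remains to identify the two constants.

Write $s^\epsilon=(1-\epsilon)\exp(-\phi)$. Then $\phi'=i_E/s^\epsilon$ and $w=r(s^\epsilon)^2\phi$, so
$$\phi''=\big(s^\epsilon(\mu+2r\phi)-k+ri\big)\phi' .$$
For Poisson degrees, $s(q)=\exp(-\mu x-z)$ and
$$m=s(q)\,(\mu,1),\qquad (\mu,1)M=s(q)\big(\mu+2r(\mu x+z)\big)(\mu,1).$$

Solve (1) with $M$ and $m$ multiplied by $1-\epsilon$, starting from $q=0$, $y=(\phi'(0)/\mu,0)$ and $i=\epsilon$. By the last display, $\mu x+z=\phi$. Extended by zero to negative times, these are $\eta$-solutions with $\eta\to0$ as $\epsilon\to0$. For small $\epsilon$ they reach $|q|=\delta$, because $u$ increases until then. Lemma 6 gives $s^\epsilon(\infty)\to s(q_\infty)=1-\tau$. ∎

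## References

1. F. Ball, T. Britton, K. Y. Leung, D. Sirl. A stochastic SIR network epidemic model with preventive dropping of edges. *J. Math. Biol.* 78 (2019).
2. F. Ball, T. Britton. Epidemics on networks with preventive rewiring. *Random Structures Algorithms* 61 (2022), 250–297. Numbering as in arXiv:2008.06375.
3. T. Britton, D. Juher, J. Saldaña. A network epidemic model with preventive rewiring: comparative analysis of the initial phase. *Bull. Math. Biol.* 78 (2016).
4. W. Chen, Y. Hou, D. Yao. SIR epidemics on evolving Erdős–Rényi graphs. *ALEA* 22 (2025), 245–282.
5. W. Chen, H. Hou, R. Ma, D. Yao. Susceptible-infected epidemics on evolving graphs at critical infection rate. arXiv:2603.03009 (2026).
6. R. Durrett, D. Yao. Susceptible–infected epidemics on evolving graphs. *Electron. J. Probab.* 27 (2022), paper 110.
7. M. Hirsch, C. Pugh, M. Shub. *Invariant Manifolds.* Lecture Notes in Mathematics 583, Springer, 1977.
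8. R. van der Hofstad. *Random Graphs and Complex Networks*, Vol. 2. Cambridge University Press, 2024.
9. S. Janson. The probability that a random multigraph is simple. *Combin. Probab. Comput.* 18 (2009), 205–225.
10. S. Janson, M. Luczak, P. Windridge. Law of large numbers for the SIR epidemic on a random graph with given degrees. *Random Structures Algorithms* 45 (2014), 726–763.
11. Y. Jiang, R. Kassem, G. York, M. Junge, R. Durrett. SIR epidemics on evolving graphs. arXiv:1901.06568 (2019).
12. E. Volz. SIR dynamics in random networks with heterogeneous connectivity. *J. Math. Biol.* 56 (2008), 293–310.
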